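\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}
\title[Spray vector field and causal completeness]{Spray vector field and causal completeness in homogeneous Lorentz geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lafuente, timelike, null and spacelike geodesic completeness are equivalent for locally symmetric spaces. We show that this equivalence fails for homogeneous Lorentz manifolds, and even for compact locally homogeneous ones. Using the spray vector field of homogeneous spray geometry, which here gives the Euler--Arnold equation, we construct left invariant Lorentz metrics on solvable Lie groups with cocompact lattices which are timelike and null complete but spacelike incomplete, and others which are timelike complete but null incomplete. In signature $(2,2)$ we give a compact example of dimension four. In the positive direction, we extend Lafuente's theorem to all pseudo-Riemannian manifolds with $\nabla^kR=0$ for some $k$, which answers a question of S\'anchez.

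\textbf{Mathematics Subject Classification (2020)}: 53C22, 53C30, 53C50

\textbf{Key words}: causal completeness, global frame, higher order symmetric space, homogeneous Lorentz manifold, spray vector field, submersion
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background knowledge}
A geodesic $c(t)$ of an indefinite metric $g$ is {\it timelike}, {\it null} or {\it spacelike} according as the constant $g(\dot c,\dot c)$ is negative, zero or positive. The metric is {\it timelike complete} if all its maximal timelike geodesics are defined on $\R$, and likewise for the other two types. Examples of Kundt, Geroch and Beem show that these three notions are logically independent for general Lorentz manifolds (see \cite{BEE,CS}).

Symmetry changes the picture. J.~Lafuente proved that the three notions coincide for a locally symmetric space \cite{La} (see \cite[Section 3.1]{CS} for arbitrary signature). Compact homogeneous pseudo-Riemannian manifolds are complete \cite{Ma}, and so are compact locally symmetric Lorentz manifolds \cite{AH}. On the other hand, noncompact homogeneous manifolds and compact locally homogeneous manifolds can be incomplete \cite{GL}. For left invariant metrics, completeness has been studied in detail in low dimensions; see \cite{BM,CFZ,EFR}.

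A.~Romero and M.~S\'anchez conjectured that a null complete compact Lorentz manifold is complete; see \cite[Section 1.2]{Me}, and \cite{CR} for tori. S\'anchez \cite{Sa} also asked whether Lafuente's theorem holds for {\it $k$-th symmetric} spaces, i.e., those whose curvature satisfies $\nabla^kR=0$. The Lorentz ones with $k=2$ are classified in \cite{BSS}.

\subsection{Motivation and hints}
A locally symmetric space is both locally homogeneous and $k$-th symmetric. So there are two natural directions in which one may try to extend Lafuente's theorem.

\begin{question}\label{question}
Are timelike, null and spacelike completeness equivalent
\begin{enumerate}
\item for homogeneous manifolds, or at least for compact locally homogeneous Lorentz manifolds?
\item for $k$-th symmetric manifolds?
\end{enumerate}
\end{question}

To our knowledge, no homogeneous example separating the three notions was known in any signature. The usual source of incompleteness on a Lie group, an idempotent of the Euler--Arnold equation (see \cite{CFZ}), always produces a null geodesic.

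We take a hint from M.~Xu's homogeneous spray geometry \cite{Xu}, namely that the geodesics of a homogeneous spray correspond to the integral curves of $-\eta$, where $\eta$ is the {\it spray vector field} on a single vector space. For a left invariant metric this is the classical reduction of Euler and Arnold \cite{Ar}. Thus
$$\mbox{\it part (1) compares the flow of $\eta$ on the null cone with its flow off the cone.}$$
Our treatment of part (2) resembles the submersion technique of \cite{Xu}. When a manifold has no global frame, one lifts its geodesics to a larger space which has one, and looks there for an ordinary differential equation (ODE) on a vector space. For part (2) the larger space is the frame bundle, and
$$\mbox{\it the resulting ODE is linear, so its solutions cannot blow up.}$$

\subsection{A second timelike direction in Lorentz signature}
Our examples are modelled on the equation
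$$\dot\sigma^2=Q+e^{2\sigma}\cos^2\omega\sigma,$$
where $Q=g(\dot c,\dot c)$. When $Q\leq0$, a solution cannot cross a zero of the cosine. When $Q>0$, it crosses all of them in finite time. On a Lie group, the last term appears when a component $r$ of the momentum spirals in a plane on which the metric is negative semidefinite. This is easy to arrange in index two, but a Lorentz form has no such plane.

We overcome this obstacle with the curvature of coadjoint orbits. Suppose three components $u,v\in\R$ and $q\in\R^2$ of the momentum are constrained by $2uv=|q|^2$. Then the term $-2uv$ has index one but acts as $-|q|^2$, which has index two. A fast oscillator ties $q$ to $2r$, as in the classical realization of a constraint by a strong force \cite{RU}. The weights of the Lie algebra are chosen so that the momenta violating the constraint can also be controlled.

\subsection{Main results}
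Firstly, we answer Question \ref{question}(1) negatively for homogeneous Lorentz manifolds (see Theorem \ref{thm-nine} and Theorem \ref{thm-compact}).
\medskip

\noindent{\bf Theorem A}\quad{\it For every $n\geq9$ there are two $n$-dimensional simply connected solvable Lie groups with left invariant Lorentz metrics, such that
\begin{enumerate}
\item the first is timelike and null complete, but spacelike incomplete;
\item the second is timelike complete, but null and spacelike incomplete.
\end{enumerate}}
\medskip

Compactness does not restore the equivalence (see Theorem \ref{thm-compact}).
\medskip

\noindent{\bf Theorem B}\quad{\it For every $n\geq17$, both groups in Theorem A can be chosen to admit cocompact lattices. In particular, there are compact locally homogeneous Lorentz $n$-manifolds which are incomplete although all their timelike and null geodesics are complete.}
\medskip

So the conjecture of Romero and S\'anchez fails even for locally homogeneous manifolds. We note that \cite[Section 1.2]{Me} records it as true for this class. The only theorem of that kind known to us is Lafuente's, which assumes local symmetry.

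In index two, dimension four is enough (see Theorem \ref{thm-neutral}).
\medskip

\noindent{\bf Theorem C}\quad{\it For every $n\geq4$ there is a compact locally homogeneous $n$-manifold of index two which is timelike and null complete, but spacelike incomplete.}
\medskip

Finally, we answer Question \ref{question}(2) positively, for every order and every indefinite signature (see Theorem \ref{thm-symmetric}).
\medskip

\noindent{\bf Theorem D}\quad{\it Let $(M,g)$ be an indefinite pseudo-Riemannian manifold with $\nabla^kR=0$ for some $k\geq1$. If it is complete in one of the three causal senses, then it is complete.}

\subsection{Conclusion remarks}
These theorems settle both parts of Question \ref{question}. We do not claim that the dimensions $9$ and $17$ are minimal. We also leave open whether, for homogeneous Lorentz manifolds, null completeness implies timelike completeness, and whether spacelike completeness implies completeness.

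Section 2 recalls the spray vector field. Section 3 treats the model of index two. Section 4 constructs the Lorentz metrics in dimension nine, and Section 5 passes to higher dimensions and compact quotients by a submersion. Section 6, which is independent of the rest, proves Theorem D.

\section{Preliminaries on left invariant metrics}

\subsection{Spray vector field and geodesic}
Let $G$ be a connected Lie group with Lie algebra $\g$ and a left invariant pseudo-Riemannian metric $\langle\cdot,\cdot\rangle$. Its spray vector field is $\eta(y)=\nabla_yy$, and the Koszul formula gives $\langle\eta(y),A\rangle=\langle y,[A,y]\rangle$ for all $y,A\in\g$. For any open interval containing $0$, the map
$$c(t)\mapsto y(t)=(L_{c(t)^{-1}})_*\dot c(t)$$
is a bijection from the geodesics on this interval with $c(0)=e$ to the integral curves of $-\eta$ on the same interval (see \cite{Ar} and \cite[Theorem A]{Xu}).

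We transfer $\eta$ to $\g^*$ by $\xi=\langle y,\cdot\rangle$, and we specify the metric by its dual quadratic form $Q(\xi)=\langle y,y\rangle$. If $\{A_j\}$ is a basis of $\g$ and $\xi_j=\xi(A_j)$, then $\dot y=-\eta(y)$ becomes
\begin{equation}\label{euler}
\dot\xi_j=\xi([y,A_j]),\qquad\mbox{where}\quad y=\tfrac12\sum_l\frac{\partial Q}{\partial\xi_l}A_l.
\end{equation}
The function $Q$ is constant along each solution. We have the following criterion.

\begin{lemma}\label{lem-criterion}
The group $G$ is timelike, null or spacelike complete if and only if all maximal solutions of \eqref{euler} with $Q<0$, $Q=0$ or $Q>0$ respectively are defined on $\R$.
\end{lemma}

A bounded maximal solution is defined on $\R$. For a discrete subgroup $\Gamma\subset G$, the metric descends to a locally homogeneous metric on $\Gamma\backslash G$. Since geodesics lift to coverings, $G$ and $\Gamma\backslash G$ are complete in the same causal senses.

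\subsection{Two elementary facts}
\begin{lemma}\label{lem-barrier}
Let $f$ be a smooth function on $\R$ with $f(\sigma_*)=0$. Let $\sigma(t)$ be a $C^1$ function on an interval containing $0$, with $|\dot\sigma|\leq|f(\sigma)|$ and $\sigma(0)\neq\sigma_*$. Then $\sigma(t)\neq\sigma_*$ for all $t$.
\end{lemma}

\begin{proof}
Suppose $\sigma(t_*)=\sigma_*$. On the compact interval between $0$ and $t_*$ we have $|\dot\sigma|\leq C|\sigma-\sigma_*|$ for some $C$. Gronwall's inequality, applied from $t_*$, gives $\sigma(0)=\sigma_*$, a contradiction.
\end{proof}

For $\omega>0$, the function $|\cos\omega\sigma|^{-1/2}$ is periodic and locally integrable. Hence
\begin{equation}\label{integral}
\int_0^\infty e^{-\sigma/2}|\cos\omega\sigma|^{-1/2}\,d\sigma<\infty.
\end{equation}

\section{A left invariant metric of index two}

The polynomial $x^3+x-1$ has exactly one real root, which lies in $(0,1)$. So its companion matrix $A\in SL(3,\mathbb{Z})$ has eigenvalues $e^{-2\ell}$ and $e^{\ell(1\pm i\omega)}$ for some $\ell,\omega>0$. Let $\g$ have the basis $Z,R_1,R_2,V$, with nonzero brackets
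$$[Z,R_1]=R_1-\omega R_2,\qquad[Z,R_2]=\omega R_1+R_2,\qquad[Z,V]=-2V.$$
The simply connected group is $G=\R\ltimes\R^3$. On $\R^3$, the map $e^{\ell\,\mathrm{ad}Z}$ is conjugate to $A$, so it preserves a lattice $\Lambda$. Then $\Gamma=\ell\mathbb{Z}\ltimes\Lambda$ is a cocompact lattice in $G$. The quotients $\Gamma\backslash G$ are of the type studied by Inoue \cite{In}.

Denote by $z,r_1,r_2,v$ the corresponding coordinates on $\g^*$, and put $r=r_1+ir_2$. Consider the metric of signature $(2,2)$ given by
$$Q=z^2-r_1^2+2r_2v.$$

\begin{theorem}\label{thm-neutral}
The manifold $\Gamma\backslash G$ is timelike and null complete, but spacelike incomplete. The same holds for its product with any flat Riemannian torus.
\end{theorem}

\begin{proof}
By \eqref{euler}, $\dot r=(1+i\omega)zr$ and $\dot v=-2zv$. With $\sigma(t)=\int_0^tz\,dt$, we get
$$r=r(0)e^{(1+i\omega)\sigma},\qquad v=v(0)e^{-2\sigma}.$$

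Suppose $Q\leq0$, so that $\dot\sigma^2\leq r_1^2-2r_2v$. If $r(0)v(0)\neq0$, the right side is negative at those values of $\sigma$ where $r_1=0$ and $r_2v>0$. These values are unbounded in both directions and cannot be attained, so $\sigma$ is bounded. If $r(0)v(0)=0$, then $|\dot\sigma|\leq|r_1|$, and $\sigma$ is bounded by Lemma \ref{lem-barrier}. In both cases $r$, $v$ and then $z$ are bounded, and the solution is defined on $\R$.

Now take the initial value $z=\sqrt2$, $r=1$, $v=0$, for which $Q=1$. Then $\dot\sigma=(1+e^{2\sigma}\cos^2\omega\sigma)^{1/2}$, so $\dot\sigma\geq e^{\sigma/2}|\cos\omega\sigma|^{1/2}$. By \eqref{integral}, the positive times for which this solution exists are bounded.

In a product with a flat Riemannian torus, a timelike or null geodesic projects to a geodesic of $\Gamma\backslash G$ with $Q\leq0$, possibly constant. The last statement follows.
\end{proof}

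In dimension four, replacing $Q$ by $-Q$ gives an example whose only incomplete geodesics are timelike.

\section{Left invariant Lorentz metrics in dimension nine}

\subsection{The Lie algebra and its spray vector field}
Let $\n$ be the nilpotent Lie algebra with basis $X_1,X_2,Y_1,Y_2,U,V,R_1,R_2$ and nonzero brackets
\begin{equation}\label{brackets}
[X_j,Y_j]=U,\qquad[X_j,V]=Y_j,\qquad j=1,2.
\end{equation}
The Jacobi identity holds because the $X_j$ act by commuting operators on the abelian ideal spanned by the other basis vectors. Fix $\omega>0$ and
$$a\in\{-1,\,10\}.$$
Define a derivation $\delta$ of $\n$ by
\begin{gather*}
\delta X_j=aX_j,\qquad\delta Y_j=(9-a)Y_j,\qquad\delta U=9U,\qquad\delta V=(9-2a)V,\\
\delta R_1=2R_1-\omega R_2,\qquad\delta R_2=\omega R_1+2R_2.
\end{gather*}
Let $\g_a=\R Z\ltimes\n$ with $\mathrm{ad}Z|_\n=\delta$, and let $G_a$ be the simply connected group.

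We denote by $z,p_j,q_j,u,v,r_j$ the values of $\xi\in\g_a^*$ on $Z,X_j,Y_j,U,V,R_j$. We write $p=p_1+ip_2$, and similarly $q$ and $r$. A dot between complex numbers is the Euclidean inner product of $\mathbb{C}=\R^2$. The Lorentz metric on $G_a$ is given by
\begin{equation}\label{Q}
Q=z^2+|p|^2+2|q-r|^2+r_1^2+2r_2^2+(v-u)^2-u^2.
\end{equation}
The vector $y$ in \eqref{euler} is
\begin{align*}
y={}&zZ+\sum_j\big(p_jX_j+2(q_j-r_j)Y_j\big)-vU+(v-u)V\\
&+(3r_1-2q_1)R_1+(4r_2-2q_2)R_2.
\end{align*}
So the integral curves of $-\eta$ are the solutions of
\begin{align}
\dot u&=9zu,& \dot r&=(2+i\omega)zr,\label{eq-ur}\\
\dot q&=(9-a)zq+up,& \dot v&=(9-2a)zv+p\cdot q,\label{eq-qv}
\end{align}
together with
\begin{align}
\dot p={}&azp-u(q-2r)-vq,\label{eq-p}\\
\dot z={}&-a|p|^2-2(9-a)\big((q-r)\cdot q-uv\big)-(9-2a)v^2\nonumber\\
&+(2q-3r_1-4ir_2)\cdot\big((2+i\omega)r\big).\label{eq-z}
\end{align}

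\subsection{Some notations and facts}
Put
$$D=2uv-|q|^2,\qquad w=q-2r.$$

{\bf Fact 1}\quad Expanding \eqref{Q} gives
\begin{equation}\label{Q2}
Q=z^2+|p|^2+|w|^2+v^2-r_1^2-D.
\end{equation}

{\bf Fact 2}\quad Equations \eqref{eq-ur} and \eqref{eq-qv} imply $\dot D=2(9-a)zD$. So, with $\sigma(t)=\int_0^tz\,dt$,
$$u=u(0)e^{9\sigma},\qquad r=r(0)e^{(2+i\omega)\sigma},\qquad D=D(0)e^{2(9-a)\sigma}.$$
Thus $D$ is a multiple of $e^{20\sigma}$ when $a=-1$, and of $e^{-2\sigma}$ when $a=10$. As a function of $\sigma$, $r_1$ has arbitrarily large zeros.
\medskip

{\bf Fact 3}\quad The form $Q+2u^2$ is positive definite. So $\xi$ is bounded on any set where $u$ is bounded and $Q$ is bounded above.

\subsection{The complete geodesics}
The next lemma uses only \eqref{eq-ur} and \eqref{eq-qv}. This will matter in Section 5.

\begin{lemma}\label{lem-bounded}
Let $\xi(t)$ be a $C^1$ curve in $\g_a^*$, defined on an interval containing $0$, which satisfies \eqref{eq-ur} and \eqref{eq-qv}. Suppose $Q(\xi(t))\leq c$ for a constant $c$, where $c\leq0$ if $a=-1$, and $c<0$ if $a=10$. Then $\xi(t)$ is bounded.
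\end{lemma}

\begin{proof}
By Facts 2 and 3, it suffices to prove that $\sigma$ is bounded above. By Fact 1,
\begin{equation}\label{allowed}
0\leq\dot\sigma^2\leq c+r_1^2+D.
\end{equation}
If $a=10$, then $D\to0$ as $\sigma\to+\infty$. So the right side of \eqref{allowed} is negative at every sufficiently large zero of $r_1$, and $\sigma$ cannot reach such a value.

Now let $a=-1$. There are three cases.

If $D(0)=0$, then $|\dot\sigma|\leq|r_1|$. By Lemma \ref{lem-barrier}, $\sigma$ cannot reach a positive zero of $r_1$.

If $D(0)<0$, then $r_1^2+D\leq|r(0)|^2e^{4\sigma}-|D(0)|e^{20\sigma}$. This is negative for large $\sigma$, which \eqref{allowed} excludes.

If $D(0)>0$, then $2uv=D+|q|^2\geq D>0$. Hence $u\neq0$ and
$$\frac vu\geq\frac D{2u^2}=\frac{D(0)}{2u(0)^2}\,e^{2\sigma}.$$
For large $\sigma$ this gives $v/u>2$, so $(v-u)^2-u^2>0$. Then $Q>0$ by \eqref{Q}, contrary to the assumption.
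\end{proof}

\subsection{The incomplete geodesics}
We look for a solution along which $p$ and $w$ stay so small that $z$ is governed by $r_1$, as in Section 3. It is obtained by integrating backward from infinity.

\begin{lemma}\label{lem-blowup}
For both values of $a$, the system \eqref{eq-ur}--\eqref{eq-z} has a solution with $Q=1$ along which $u\to+\infty$ in finite time. For $a=10$, it also has such a solution with $Q=0$.
\end{lemma}

\begin{proof}
Let $(Q_0,D_0)$ be $(1,0)$, or let it be $(0,1)$ with $a=10$. On $\{u>0\}$ we now set $\sigma=\frac19\log u$, so that again $\dot\sigma=z$. By Fact 2, the set
$$S=\{\,u>0,\ r=e^{(2+i\omega)\sigma},\ D=D_0e^{-2\sigma},\ Q=Q_0\,\}$$
is invariant. Put $h=Q_0+D$, which on $S$ is $1$ or $e^{-2\sigma}$. For $\sigma\geq0$ we have
$$e^{-2\sigma}\leq h\leq1,\qquad0\leq D\leq1,$$
and \eqref{Q2} reads
\begin{equation}\label{energy}
z^2=h+r_1^2-|p|^2-|w|^2-v^2.
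\end{equation}

{\it Step 1. The oscillator.} Define
$$\kappa=2(7-a-i\omega),\qquad\tilde p=p+\frac{\kappa zr}u,\qquad E=|\tilde p|^2+|w|^2.$$
From \eqref{eq-ur} and \eqref{eq-qv} we get $\dot w=(9-a)zw+up+\kappa zr$. Together with \eqref{eq-p}, this gives
\begin{equation}\label{oscillator}
\dot w=(9-a)zw+u\tilde p,\qquad\dot{\tilde p}=az\tilde p-uw+\varepsilon,
\end{equation}
where
$$\varepsilon=\frac{\kappa\big(\dot z+(i\omega-7-a)z^2\big)r}{u}-vq.$$
The large terms $u\tilde p$ and $-uw$ cancel in $\dot E$. Since $a\geq-1$ and $9-a\geq-1$, wherever $z>0$ we have
\begin{equation}\label{Edot}
\dot E=2az|\tilde p|^2+2(9-a)z|w|^2+2\tilde p\cdot\varepsilon\geq-2zE-2\sqrt E\,|\varepsilon|.
\end{equation}

{\it Step 2. Estimates.} For a constant $\sigma_0\geq0$ to be fixed, let
$$\Omega=\{\xi\in S\ |\ \sigma\geq\sigma_0,\ z>0,\ E\leq h/4\}.$$
Below, $C$ and $C_1$ denote constants depending only on $a$ and $\omega$. On $\Omega$ we have $|r|=e^{2\sigma}$ and $u=e^{9\sigma}$. Using \eqref{energy}, $q=w+2r$ and $2uv=D+|q|^2$, we obtain successively
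$$z^2\leq2e^{4\sigma},\qquad|q|\leq3e^{2\sigma},\qquad0\leq uv\leq5e^{4\sigma},\qquad0\leq v\leq5e^{-5\sigma},$$
and $|p-\tilde p|\leq Ce^{-5\sigma}$. Then \eqref{eq-z} gives $|\dot z|\leq Ce^{4\sigma}$, and so
\begin{equation}\label{error}
|\varepsilon|\leq Ce^{-3\sigma}.
\end{equation}
Moreover, $|p|^2+|w|^2+v^2\leq2E+Ce^{-10\sigma}$. This is at most $3h/4$ on $\Omega$ if $\sigma_0$ is large. Then \eqref{energy} gives
\begin{equation}\label{speed}
z^2\geq h/4+r_1^2,\qquad\mbox{and in particular}\quad z\geq\tfrac12e^{-\sigma}.
\end{equation}

Along a solution in $\Omega$ we may use $\sigma$ as the parameter. By \eqref{Edot}, \eqref{error} and \eqref{speed},
$$\frac{dE}{d\sigma}\geq-2E-2\sqrt E\,\frac{|\varepsilon|}z\geq-3E-\frac{|\varepsilon|^2}{z^2}\geq-3E-C_1e^{-4\sigma}.$$
That is, $\frac d{d\sigma}(e^{3\sigma}E)\geq-C_1e^{-\sigma}$. Suppose the solution stays in $\Omega$ over an interval $[\sigma,k]$, and $E=0$ at the parameter $k$. Integration gives
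\begin{equation}\label{small}
E(\sigma)\leq C_1e^{-4\sigma}.
\end{equation}
We enlarge $\sigma_0$ so that $C_1e^{-4\sigma}\leq\frac18e^{-2\sigma}\leq h/8$ for all $\sigma\geq\sigma_0$, and fix it.

{\it Step 3. Backward solutions.} For each large integer $k>\sigma_0$, there is a point of $\Omega$ with $\sigma=k$ and $E=0$. Indeed, $\sigma=k$ determines $u$, $r$ and $D$. We put $q=2r$, $v=(D+|q|^2)/(2u)$ and $p=-\kappa zr/u$. Then \eqref{energy} becomes
$$z^2\big(1+|\kappa r|^2/u^2\big)=h+r_1^2-v^2.$$
This has a root $z>0$, because $v^2\leq25e^{-10k}<h$.

Let $\xi_k(\sigma)$ be the solution through this point, parametrized by $\sigma$ and followed backward. As long as it stays in $\Omega$, it is bounded by Step 2, it satisfies $z\geq\frac12e^{-k}$ by \eqref{speed}, and it satisfies $E\leq h/8$ by \eqref{small}. So it can neither cease to exist nor leave $\Omega$ before $\sigma=\sigma_0$. Hence $\xi_k$ is defined on $[\sigma_0,k]$ with values in $\Omega$.

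{\it Step 4. The limit.} For each $\sigma_1$, the set $\Omega\cap\{\sigma\leq\sigma_1\}$ is a compact subset of $\{z>0\}$, by Step 2. The curves $\xi_k$ solve one smooth ODE on $\{z>0\}$, namely \eqref{eq-ur}--\eqref{eq-z} divided by $z$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $\xi:[\sigma_0,\infty)\to\Omega$. By \eqref{speed},
$$z^2\geq\sqrt h\,|r_1|\geq e^{\sigma}|\cos\omega\sigma|$$
along it. So the total time $\int_{\sigma_0}^\infty d\sigma/z$ is finite by \eqref{integral}, while $u=e^{9\sigma}\to+\infty$.
\end{proof}

Lemmas \ref{lem-criterion}, \ref{lem-bounded} and \ref{lem-blowup} together give the following theorem.

\begin{theorem}\label{thm-nine}
With the Lorentz metric \eqref{Q}, the group $G_{-1}$ is timelike and null complete but spacelike incomplete. The group $G_{10}$ is timelike complete but null and spacelike incomplete.
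\end{theorem}

\section{Submersion and compact quotients}

\subsection{Extension by a spacelike ideal}
Let $\n'$ be a nilpotent Lie algebra with a derivation $\delta'$. Put
$$\overline\g=\R Z\ltimes(\n\oplus\n'),\qquad\mathrm{ad}Z|_{\n\oplus\n'}=\delta\oplus\delta',$$
and let $\overline G$ be the simply connected group. Write an element of $\overline\g^*$ as $(\xi,\xi')\in\g_a^*\oplus\n'^*$. For any Euclidean norm on $\n'^*$, the form
$$\overline Q=Q(\xi)+|\xi'|^2$$
defines a left invariant Lorentz metric on $\overline G$.

\begin{lemma}\label{lem-extension}
The groups $\overline G$ and $G_a$ are complete in the same causal senses.
\end{lemma}

\begin{proof}
Since $\n'$ is an ideal, the subspace $\xi'=0$ is invariant under \eqref{euler}. On it, \eqref{euler} is the system \eqref{eq-ur}--\eqref{eq-z}, and $\overline Q=Q$. In the language of \cite{Xu}, the projection $\overline G\to G_a$ is a submersion between the two geodesic sprays, with the left translates of $\g_a$ as horizontal bundle. So the incomplete geodesics of Lemma \ref{lem-blowup} lift to $\overline G$ with the same causal type.

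Conversely, consider any solution of \eqref{euler} for $\overline G$. Since $[\n',\n]=0$, its component $\xi$ still satisfies \eqref{eq-ur} and \eqref{eq-qv}. Also $Q(\xi)\leq\overline Q$, and $\overline Q$ is constant. Suppose $\overline Q\leq0$ and $a=-1$, or $\overline Q<0$ and $a=10$. Then $\xi$ is bounded by Lemma \ref{lem-bounded}, and so is $|\xi'|^2=\overline Q-Q(\xi)$. The solution is therefore defined on $\R$.
\end{proof}

\subsection{Construction of the lattice}
We use the doubling of a graded nilpotent Lie algebra by Galois conjugation, which is familiar from Anosov diffeomorphisms \cite{Lau}. We also use Malcev's theorem in the following form \cite[Theorem 2.12]{Ra}. Let $\Lambda$ be a lattice of maximal rank in the Lie algebra of a simply connected nilpotent group, whose $\mathbb{Q}$-span is closed under the bracket. Then $\exp\Lambda$ generates a cocompact lattice of the group.

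\begin{theorem}\label{thm-compact}
Let $a\in\{-1,10\}$. For every $n\geq9$ there is an $n$-dimensional simply connected solvable Lie group with a left invariant Lorentz metric which is complete in the same causal senses as $G_a$. For $n\geq17$ it can be chosen to admit a cocompact lattice.
\end{theorem}

\begin{proof}
For the first statement, apply Lemma \ref{lem-extension} with $\n'=\R^{n-9}$ and $\delta'=0$.

For the second, put
$$\lambda=\frac{3+\sqrt5}2,\qquad\ell=\log\lambda,\qquad\omega=\frac{2\pi}{\ell}.$$
Then $e^{\ell\delta}$ multiplies each of the eight basis vectors $A$ of $\n$ by an integer power of $\lambda$. Take $\n'=\n\oplus\R^{n-17}$ and $\delta'=(-\delta)\oplus0$. Let $x\mapsto x^*$ be the Galois conjugation of $\mathbb{Q}(\sqrt5)$, so that $\lambda^*=\lambda^{-1}=3-\lambda$. Define
$$\Lambda=\Big\{\Big(\sum_Ax_AA,\ \sum_Ax_A^*A\Big)\ \Big|\ x_A\in\mathbb{Z}[\lambda]\Big\}\oplus\mathbb{Z}^{n-17}\subset\n\oplus\n'.$$
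This is a lattice of maximal rank. It is closed under the bracket, because the structure constants in \eqref{brackets} are integers. The automorphism $e^{\ell(\delta\oplus\delta')}$ maps it onto itself, because $\lambda$ is a unit of $\mathbb{Z}[\lambda]$.

Write $\overline G=\R\ltimes N$, where $N$ has Lie algebra $\n\oplus\n'$. By Malcev's theorem, $\exp\Lambda$ generates a cocompact lattice $\Gamma_N$ of $N$, and $\exp(\ell Z)$ normalizes it. So $\ell\mathbb{Z}\ltimes\Gamma_N$ is a cocompact lattice in $\overline G$. Lemma \ref{lem-extension} completes the proof.
\end{proof}

Theorems A and B follow from Theorems \ref{thm-nine} and \ref{thm-compact}.

\section{Global frames and higher order symmetric spaces}

Throughout this section, $(M,g)$ is an indefinite pseudo-Riemannian $n$-manifold with $\nabla^kR=0$. The idea of reaching nearby points by broken geodesics of a single causal type is Lafuente's \cite{La}. We carry it out on the frame bundle, in the spirit of Palais' completeness theorem \cite{Pa}.

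\subsection{Lifting to the frame bundle}
Equip $\R^n$ with a scalar product of the same signature as $g$. Let $F\to M$ be the bundle of linear isometries $f:\R^n\to T_xM$. For $\zeta\in\R^n$, let $B(\zeta)$ be the standard horizontal vector field on $F$. Its integral curve through $f$ is the parallel transport of $f$ along the geodesic with initial velocity $f(\zeta)$, and both curves have the same maximal domain. For $A$ in the orthogonal Lie algebra, let $A^*$ be the fundamental vertical field, which is complete. See \cite[Chapter III]{KN}.

Let $\mathcal{X}$ be the vector space of all fields $B(\zeta)+A^*$. Any basis $X_1,\dots,X_m$ of $\mathcal{X}$ is a global frame on $F$. Define
$$K:F\to W=\bigoplus_{j=0}^{k-1}\big((\R^n)^*\big)^{\otimes(4+j)},\qquad K(f)=(f^*R,f^*\nabla R,\dots,f^*\nabla^{k-1}R).$$

{\bf Fact 4}\quad For each $X\in\mathcal{X}$ there is a linear map $L_X:W\to W$ with $XK=L_XK$. For $A^*$, it comes from the tensor representation. For $B(\zeta)$, the derivative of the $j$-th component is the next component contracted with $\zeta$, and the derivative of the last one vanishes because $\nabla^kR=0$. So $K$ evolves by $e^{tL_X}$ along the integral curves of $X$.
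\medskip

{\bf Fact 5}\quad We have $[X_\alpha,X_\beta]=\sum_\gamma c_{\alpha\beta}^\gamma(K)X_\gamma$ for affine functions $c_{\alpha\beta}^\gamma$ on $W$. Indeed, the structure equations give $[A^*,A'^*]=[A,A']^*$ and $[A^*,B(\zeta)]=B(A\zeta)$, while $[B(\zeta),B(\zeta')]$ is vertical and depends linearly on $f^*R$.

\subsection{Equivalence of the three notions}
\begin{lemma}\label{lem-uniform}
Suppose $\mathcal{X}$ has a basis of complete vector fields. Then for each $X\in\mathcal{X}$ and each compact set $W_0\subset W$ there is $\tau>0$ such that the integral curve of $X$ through any $f\in K^{-1}(W_0)$ is defined on $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be such a basis, with flows $\varphi^\alpha_t$. Write
$$(\varphi^\alpha_t)_*X_\beta(f)=\sum_\gamma J^\gamma_\beta(t)X_\gamma(\varphi^\alpha_t(f)).$$
The left side has zero Lie derivative along $X_\alpha$. So, by Facts 4 and 5,
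$$\dot J^\gamma_\beta=-\sum_\nu c_{\alpha\nu}^\gamma\big(e^{tL_{X_\alpha}}K(f)\big)J^\nu_\beta,\qquad J(0)=I.$$
This is a linear ODE. Hence $J$ is a smooth function of $(t,K(f))$, defined on all of $\R\times W$.

By completeness, the map
$$\Psi_f:\R^m\to F,\qquad\Psi_f(s)=\varphi^1_{s_1}\circ\cdots\circ\varphi^m_{s_m}(f),$$
is defined for every $f$. The chain rule, Fact 4 and the previous paragraph give
$$\frac{\partial\Psi_f}{\partial s_\alpha}=\sum_\beta T_\alpha^\beta(s,K(f))\,X_\beta(\Psi_f(s)),$$
where $T$ is a smooth matrix valued function on $\R^m\times W$, independent of $f$, with $T(0,\cdot)=I$. Choose $\rho>0$ such that $T$ is invertible with $\|T^{-1}\|\leq2$ on $\{|s|\leq\rho\}\times W_0$.

Write $X=\sum_\beta b^\beta X_\beta$ with a constant vector $b$, and let $K(f)\in W_0$. The vector field $T(s,K(f))^{-1}b$ on the ball $|s|<\rho$ has norm at most $2|b|$. So its integral curve through $0$ exists for $|t|\leq\tau=\rho/(2|b|+1)$. The map $\Psi_f$ sends this curve to the integral curve of $X$ through $f$.
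\end{proof}

\begin{theorem}\label{thm-symmetric}
If $(M,g)$ is timelike, null or spacelike complete, then it is complete.
\end{theorem}

\begin{proof}
Since the scalar product is indefinite, the vectors of each causal type span $\R^n$. Choose a basis $\zeta_1,\dots,\zeta_n$ of the type for which $M$ is complete. The fields $B(\zeta_j)$ are complete. Together with the fundamental fields of a basis of the orthogonal Lie algebra, they form a basis of $\mathcal{X}$. So Lemma \ref{lem-uniform} applies.

Any geodesic defined on a bounded interval $[0,t_0)$ lifts to an integral curve $f(t)$ of some $X=B(\zeta)$. By Fact 4, $K(f(t))=e^{tL_X}K(f(0))$ stays in a compact subset of $W$. Let $\tau$ be given by Lemma \ref{lem-uniform} for this subset. Applying the lemma at $f(t)$ with $t>t_0-\tau$ extends the curve beyond $t_0$. Hence every geodesic is complete.
\end{proof}

\end{document}
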